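\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{geoset}[theorem]{Geometric Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
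\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\bJ}{\overline{\mathcal J}}
\newcommand{\wD}{\widetilde D}
\newcommand{\wM}{\widetilde M}
\newcommand{\wX}{\widetilde X}

\begin{document}

\title{Heat operators and the $l^1$-higher index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Wang, Xie and Yu. The first says that the $l^1$-higher index of a closed spin manifold vanishes when the scalar curvature is large. The second says that the higher index of a compact spin manifold with boundary lifts to the $K$-theory of the $l^1$-algebra of the fundamental group when the scalar curvature of the boundary is large. We deduce both, in all dimensions and with exponential weights, from the decay of the heat operator in the $l^1$-norm. Without weights, the same proof needs only positive scalar curvature. Consequently, for groups satisfying the Bost conjecture, the higher index of a compact spin manifold whose boundary has positive scalar curvature comes from the Baum--Connes assembly map.
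\end{abstract}

\maketitle

\section{Introduction}

The Dirac operator of a closed spin manifold with fundamental group $\Gamma$ has a higher index in $K_*(C_r^*(\Gamma))$, and positive scalar curvature forces this index to vanish \cite{Rosenberg}. Indeed, the Lichnerowicz formula opens a gap in the spectrum of the lifted operator, so that the sign function can be applied to it. The index refines to a class in $K_*(l^1(\Gamma))$, but $l^1(\Gamma)$ has no continuous functional calculus and the argument does not carry over. On a manifold with boundary, the gap is needed even to define the index, so it is not clear that an $l^1$-refinement exists. Wang, Xie and Yu raised the following problems \cite[Questions 1.1 and 1.4]{WXY}.

\begin{question}\label{q}
Is the $l^1$-higher index of a closed spin manifold an obstruction to positive scalar curvature? If the boundary of a compact spin manifold has positive scalar curvature, is the higher index of the manifold a value of the Baum--Connes assembly map?
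\end{question}

Their main theorems address these problems when the scalar curvature is large compared with the growth of $\Gamma$. We give a simpler proof of those theorems.

The statements involve a few constants. Let $\ell$ be a word length on $\Gamma$, and let $K_\Gamma$ be the exponential growth rate of its balls, so that $\sum_\gamma e^{-b\ell(\gamma)}<\infty$ for $b>K_\Gamma$. For $K\geqslant0$, let $l^1_K(\Gamma)$ be the $l^1$-algebra with weight $e^{K\ell}$. If $Y$ is a Galois $\Gamma$-cover of a closed Riemannian spin manifold, with Dirac operator $D_Y$ and precompact fundamental domain $\cF$, put
\begin{equation}\label{eq:constants}
\sigma(Y)=\inf\operatorname{spec}|D_Y|,\qquad
\tau(Y)=\liminf_{\ell(\gamma)\to\infty}\frac{\dist(\cF,\gamma\cF)}{\ell(\gamma)}\in(0,\infty].
\end{equation}
We allow $Y$ to be disconnected, with distinct components at infinite distance.\footnote{The numerator used in \cite{WXY} is $\sup_{x\in\cF}\dist(x,\gamma x)$, which differs from ours by at most $2\operatorname{diam}\cF$. When $Y=\partial\wM$, measuring distances in $\wM$ instead of $Y$ can only decrease $\tau$, and thus strengthen the hypothesis. For finite $\Gamma$ we set $\tau=\infty$.} By the Lichnerowicz formula, the scalar curvature $\kappa$ of $Y$ satisfies $\inf\kappa\leqslant4\sigma(Y)^2$. Hence
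\[
\inf\kappa>\frac{16(K_\Gamma+K)^2}{\tau(Y)^2}\quad\Longrightarrow\quad \sigma(Y)>\frac{2(K_\Gamma+K)}{\tau(Y)}.
\]

\begin{theorem}\label{thm:closed}
Let $X$ be a closed Riemannian spin manifold of dimension $n$, let $\Gamma=\pi_1(X)$, and let $K\geqslant0$. Write $\tau=\tau(\wX)$ for the constant of the universal cover. Assume one of the following:
\begin{enumerate}
\item[(a)] $\inf_X\kappa>16(K_\Gamma+K)^2/\tau^2$, or more generally $\sigma(\wX)>2(K_\Gamma+K)/\tau$;
\item[(b)] $K=0$ and $\kappa>0$.
\end{enumerate}
Then the index $\Ind^\Gamma_{1,K}(D)\in K_n(l^1_K(\Gamma))$ of the Dirac operator is zero.
\end{theorem}

\begin{theorem}\label{thm:boundary}
Let $M$ be a compact Riemannian spin manifold of dimension $n$ whose metric is a product near $\partial M$. Let $\Gamma=\pi_1(M)$, $K\geqslant0$ and $\tau_\partial=\tau(\partial\wM)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\inf_{\partial M}\kappa>16(K_\Gamma+K)^2/\tau_\partial^2$, or more generally $\sigma(\partial\wM)>2(K_\Gamma+K)/\tau_\partial$;
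\item[(b)] $K=0$ and $\kappa>0$ on $\partial M$.
\end{enumerate}
Then there is a natural class $\Ind^\Gamma_{1,K}(D)\in K_n(l^1_K(\Gamma))$ whose image in $K_n(C_r^*(\Gamma))$ is the higher index $\Ind^\Gamma(D)$.
\end{theorem}

Case (a) of these theorems contains Theorems 1.2 and 1.5 of \cite{WXY}, together with their weighted forms, Theorems 2.12 and 4.1 there. Case (b) removes the largeness assumption from the unweighted statements. The Baum--Connes assembly map factors through the Bost assembly map $K_n^\Gamma(\underline E\Gamma)\to K_n(l^1(\Gamma))$, so we also obtain \cite[Theorem 1.6]{WXY} without that assumption.

\begin{corollary}
Let $M$ be as in Theorem \ref{thm:boundary}, with $\kappa>0$ on $\partial M$. If the Bost assembly map of $\Gamma$ is surjective, then $\Ind^\Gamma(D)$ belongs to the image of the Baum--Connes assembly map.
\end{corollary}

Our proof has three steps. First, the heat operator of $\wX$ or $\partial\wM$ tends to zero in the $l^1$-norm. Second, if $G$ is the error function, then $1-G^2$ is an average of Gaussians. Thus $G(\sqrt t\,\wD)$ is almost an involution, and the binomial series makes it an exact one. Third, on a manifold with boundary we do the same in the $l^1$-algebra with coefficients in the Calkin algebra, where only the cylindrical end is visible. The index is the image of this involution under a $K$-theory boundary map. This replaces the constructions in \cite[Section 4]{WXY}, which truncate Fourier transforms, cut off along the cylinder, approximate the exponential by polynomials, and estimate the errors separately in even and odd dimensions. Case (a) uses only finite propagation speed, Rellich's lemma and the six-term exact sequence.

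Several ingredients come from earlier work. The off-diagonal estimates are those of Cheeger--Gromov--Taylor \cite{CGT}. The use of the error function, and the idea of combining these estimates with the spectral gap, are from \cite{WXY}. The localized index and the comparison with the cylinder follow Roe \cite{Roe}; see also \cite{Bunke,XY}. Case (b) uses the semigroup domination of Hess--Schrader--Uhlenbrock \cite{HSU}, which Charalambous--Gro\ss e \cite{CG} applied to Dirac operators on $L^p$.

Two recent papers of Ma, Wang, Xie, Yu and Zhu are closely related. In \cite{MWXYZ1} they use heat kernel estimates to derive an $l^1$-statement, the vanishing of simplicial norms, from positive scalar curvature. In \cite[Theorem 1.3]{MWXYZ2} they show, by a much longer argument involving a nonlinear mean curvature equation, that the Dirac class of a closed spin manifold of positive scalar curvature vanishes already in $KO_n^\Gamma(\underline E\Gamma)$. That result implies Theorem \ref{thm:closed}(b), so we claim only a short proof of the latter. We do not know of an earlier proof of Theorem \ref{thm:boundary}(b). The product formula for rho invariants and the Atiyah--Patodi--Singer formula of \cite{WXY} are not treated here.

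Section \ref{sec:closed} contains the estimates and the proof of Theorem \ref{thm:closed}. Section \ref{sec:Cstar} describes the $C^*$-algebraic index of a manifold with boundary, and Section \ref{sec:lift} proves Theorem \ref{thm:boundary}.

\section{The $l^1$-higher index of a closed spin manifold}\label{sec:closed}

In this section, we set up the algebras, estimate the heat operator, and prove the vanishing theorem. Noncompact quotients are allowed, since they will be needed later.

\subsection{Banach algebras of equivariant operators}

Let $Y$ be a complete spin manifold of dimension $n\geqslant1$ on which $\Gamma$ acts freely and properly by spin isometries. Let $D_Y$ be its Dirac operator. Fix a Borel set $\cF$ whose translates partition $Y$, and put $d_\gamma=\dist(\cF,\gamma\cF)$. We assume that
\begin{equation}\label{eq:finite}
\text{the set }\{\gamma\in\Gamma: d_\gamma\leqslant1\}\text{ is finite}.
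\end{equation}
This is automatic if $\cF$ is precompact. Cutting a path from $\cF$ to $\gamma\cF$ into pieces of length at most $1$ expresses $\gamma$ as a product of at most $d_\gamma+2$ elements of this set. Therefore
\begin{equation}\label{eq:SM}
\ell(\gamma)\leqslant C(d_\gamma+2)
\end{equation}
for some constant $C$.

Let $\psi$ be the characteristic function of $\cF$, and let $H_0$ be the space of $L^2$-spinors on $\cF$. A bounded equivariant operator $T$ on the $L^2$-spinors of $Y$ has coefficients $T_\gamma=\psi T\gamma\psi\in B(H_0)$, and composition of operators corresponds to convolution of coefficients. Put
\[
\|T\|_{1,K}=\sum_{\gamma\in\Gamma}e^{K\ell(\gamma)}\|T_\gamma\|.
\]
This dominates the operator norm. The operators for which it is finite form the Banach algebra $\cA_K=l^1_K(\Gamma;B(H_0))$. Those with compact coefficients form the closed ideal $\cJ_K=l^1_K(\Gamma;\cK(H_0))$. We have an extension
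\begin{equation}\label{eq:ext}
0\longrightarrow\cJ_K\longrightarrow\cA_K\longrightarrow\cQ_K\longrightarrow0,
\qquad \cQ_K=l^1_K\big(\Gamma;B(H_0)/\cK(H_0)\big).
\end{equation}
The image of $T$ in $\cQ_K$ has norm $\sum_\gamma e^{K\ell(\gamma)}\|T_\gamma\|_{\mathrm{ess}}$. Since $\cJ_K$ is the closure of the increasing union of the matrix algebras $M_m(l^1_K(\Gamma))$, continuity of $K$-theory gives $K_*(\cJ_K)=K_*(l^1_K(\Gamma))$.

We use two standard properties of $D_Y$ \cite[Chapter 10]{HR}.
\begin{enumerate}
\item[(D1)] The operator $e^{i\xi D_Y}$ has propagation at most $|\xi|$. Consequently, if $f$ is bounded and continuous and $\operatorname{supp}\hat f\subset[-r,r]$, then $f(D_Y)_\gamma=0$ whenever $d_\gamma>r$.
\item[(D2)] If $f\in C_0(\R)$ and $\chi$ is a bounded function with compact support, then $f(D_Y)\chi$ is compact.
\end{enumerate}

\subsection{Symmetries and the higher index}

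Call an element $s$ of $\cA_K$ or $\cQ_K$ a \emph{symmetry} if $s^2=1$ and, when $n$ is even, $s$ is odd for the spinor grading. In the even case we identify the two halves of $H_0$ by a unitary, so that $s$ is an off-diagonal $2\times2$ matrix with mutually inverse entries $s^+$ and $s^-$. For a symmetry $s\in\cQ_K$, define
\[
\ind(s)=\begin{cases}\partial[s^+]& n\text{ even},\\ \partial[(1+s)/2]& n\text{ odd},\end{cases}
\qquad \ind(s)\in K_n(\cJ_K),
\]
where $\partial$ is the boundary map of the six-term sequence of \eqref{eq:ext}; see \cite[Sections 8 and 9]{Blackadar}. This class is invariant under homotopies of symmetries and natural for maps of extensions. By exactness, it is zero if $s$ lifts to a symmetry in $\cA_K$.

Symmetries will be produced as follows. If $g$ belongs to a unital Banach algebra and $\|1-g^2\|<1$, set
\begin{equation}\label{eq:sgn}
\sgn(g)=g\sum_{k=0}^\infty\binom{2k}{k}\frac{(1-g^2)^k}{4^k}.
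\end{equation}
The sum is the binomial series for $(g^2)^{-1/2}$, so $\sgn(g)^2=1$. Moreover $\sgn(g)$ depends continuously on $g$, is odd if $g$ is odd, and equals $g$ if $g^2=1$. Its formation commutes with contractive unital homomorphisms.

A \emph{normalizing function} is a continuous odd function $F\colon\R\to[-1,1]$ with limit $1$ at $+\infty$. Let $Y=\wX$, with $\cF$ precompact, and let $F$ be a normalizing function with $F(\wD)\in\cA_K$. For instance, $\hat F$ may have compact support. By (D2), the image of $F(\wD)$ in $\cQ_K$ is a symmetry and does not depend on $F$.

\begin{definition}\label{def:closed}
The class $\Ind^\Gamma_{1,K}(D)\in K_n(l^1_K(\Gamma))$ is the index of this symmetry.
\end{definition}

The usual formulas for $\partial$ represent this class by an idempotent that is polynomial in $F(\wD)^\pm$ when $n$ is even, and by $\exp(\pi i(F(\wD)+1))$ when $n$ is odd. These are the representatives in \cite[Definitions 2.7 and 2.8]{WXY}.

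\subsection{$l^1$-estimates for the heat operator}

We work with the normalizing functions
\[
G_t(x)=\frac{2}{\sqrt\pi}\int_0^{\sqrt t\,x}e^{-y^2}\,dy,\qquad t>0.
\]

\begin{lemma}\label{lem:gauss}
We have $\|(e^{-tD_Y^2})_\gamma\|\leqslant e^{-d_\gamma^2/4t}$. Moreover, $t\mapsto G_t(D_Y)$ is a continuous path in $\cA_K$.
\end{lemma}

\begin{proof}
Write
\[
e^{-tx^2}=\frac1{\sqrt{4\pi t}}\int_\R e^{-\xi^2/4t}\cos(\xi x)\,d\xi,\qquad
G_t(x)=\frac1\pi\int_\R e^{-\xi^2/4t}\,\frac{\sin(\xi x)}{\xi}\,d\xi .
\]
For $r<d_\gamma$, the part $|\xi|\leqslant r$ of either integral does not contribute to the $\gamma$-coefficient, by (D1). For the remaining part, use
\[
\int_{|\xi|>r}e^{-\xi^2/4t}\,d\xi\leqslant\sqrt{4\pi t}\,e^{-r^2/4t}
\]
and let $r$ increase to $d_\gamma$. This proves the first assertion, and shows that $\|G_t(D_Y)_\gamma\|\leqslant2\sqrt t\,e^{-d_\gamma^2/4t}$ when $d_\gamma>1$. By line \eqref{eq:SM}, these bounds are summable against $e^{K\ell(\gamma)}$, locally uniformly in $t$. Each coefficient is continuous in $t$, because $G_t$ is continuous in $t$ for the supremum norm. The second assertion follows.
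\end{proof}

\begin{proposition}\label{prop:heat}
Let $\cF$ be precompact, and let $\sigma=\sigma(Y)$ and $\tau=\tau(Y)$. Suppose that either \textup{(a)} $\sigma>2(K_\Gamma+K)/\tau$, or \textup{(b)} $K=0$ and $\kappa>0$. Then
\[
\lim_{t\to\infty}\|e^{-tD_Y^2}\|_{1,K}=0.
\]
\end{proposition}

\begin{proof}[Proof in case \textup{(a)}]
The spectral theorem and Lemma \ref{lem:gauss} give
\[
\|(e^{-tD_Y^2})_\gamma\|\leqslant\min\big(e^{-\sigma^2t},\,e^{-d_\gamma^2/4t}\big)\leqslant e^{-\sigma d_\gamma/2},
\]
since the product of the two bounds is at most $e^{-\sigma d_\gamma}$. As $\sigma\tau/2>K_\Gamma+K$, the series $\sum_\gamma e^{K\ell(\gamma)-\sigma d_\gamma/2}$ converges. Each coefficient tends to zero as $t\to\infty$, so dominated convergence applies.
\end{proof}

Case (b) is not needed for the theorems of \cite{WXY}. It uses the scalar Laplacian $\Delta\geqslant0$ of $Y$, whose heat kernel $p_t(x,y)$ is symmetric and nonnegative and satisfies $\int_Yp_t(x,y)\,dy\leqslant1$. We quote two classical facts about complete manifolds.
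\begin{enumerate}
\item[(H1)] (Domination; \cite{HSU}, \cite[Chapter VII]{Guneysu}.) If $\nabla$ is a metric connection on a Hermitian bundle and $V\geqslant c$ is a bounded smooth function, then $|e^{-t(\nabla^*\nabla+V)}u|\leqslant e^{-ct}e^{-t\Delta}|u|$ pointwise, for every $L^2$-section $u$.
\item[(H2)] (Harnack inequality; \cite[Theorem 2.2]{LY}.) If the Ricci curvature is bounded below, there is a constant $C$ such that every nonnegative solution $v$ of the heat equation on $(0,\infty)\times Y$ satisfies $v(t,x)\leqslant Cv(t+1,x')$ whenever $t\geqslant1$ and $\dist(x,x')\leqslant1$.
\end{enumerate}

\begin{proof}[Proof in case \textup{(b)}]
Put $c=\inf\kappa/4>0$. Since $D_Y^2=\nabla^*\nabla+\kappa/4$, (H1) gives
\[
\|(e^{-tD_Y^2})_\gamma\|\leqslant e^{-ct}\vol(\cF)\sup_{\cF\times\gamma\cF}p_t .
\]
Let $U$ be the $1$-neighborhood of $\cF$. Apply (H2) in each variable of $p_t$ and average over unit balls, whose volumes are bounded below by cocompactness. For $t\geqslant1$ we get
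\[
\sup_{\cF\times\gamma\cF}p_t\leqslant C'\int_U\int_{\gamma U}p_{t+2}(x,y)\,dy\,dx,
\]
with $C'$ independent of $t$ and $\gamma$. Since $U$ is precompact, there is an $m$ such that no point lies in more than $m$ of the sets $\gamma U$. Summing over $\gamma$ yields
\[
\|e^{-tD_Y^2}\|_{1,0}\leqslant C'm\vol(\cF)\vol(U)\,e^{-ct}.\qedhere
\]
\end{proof}

\subsection{The vanishing theorem}

The next lemma passes from the heat operator to the normalizing function. It does not require $\cF$ to be precompact.

\begin{lemma}\label{lem:average}
For every $t>0$, we have $\displaystyle\|1-G_t(D_Y)^2\|_{1,K}\leqslant\sup_{t\leqslant u\leqslant2t}\|e^{-uD_Y^2}\|_{1,K}$.
\end{lemma}

\begin{proof}
The number $G_t(x)^2$ is the mass of the square $[-\sqrt t|x|,\sqrt t|x|]^2$ for the probability density $\pi^{-1}e^{-|z|^2}$ on $\R^2$. Computing the mass of the complement in polar coordinates gives the classical formula
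\[
1-G_t(x)^2=\frac4\pi\int_0^{\pi/4}e^{-tx^2/\cos^2\theta}\,d\theta .
\]
Substitute $D_Y$ for $x$, take the norm of each coefficient, and sum with weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Proposition \ref{prop:heat} and Lemma \ref{lem:average}, there is a $t$ with $\|1-G_t(\wD)^2\|_{1,K}<1$. Then $\sgn(G_t(\wD))$ is a symmetry in $\cA_K$. It has the same image in $\cQ_K$ as $G_t(\wD)$, because the latter image already has square $1$. So the symmetry in Definition \ref{def:closed} lifts to a symmetry in $\cA_K$, and its index is zero.
\end{proof}

\section{The $C^*$-algebraic index in the presence of a boundary}\label{sec:Cstar}

In this section, we compare a manifold with its cylindrical end and recall the class that has to be lifted.

\begin{geoset}\label{setup}
Let $M$ be as in Theorem \ref{thm:boundary}, and attach a half-cylinder to its universal cover to form $\wM_\infty=\wM\cup(\partial\wM\times[0,\infty))$. Denote by $\wD$, $\wD_\partial$ and $\wD_c$ the Dirac operators of $\wM_\infty$, $\partial\wM$ and $\partial\wM\times\R$. Choose precompact fundamental domains $\cF_M\subset\wM$ and $\cF_\partial\subset\partial\wM$. On $\wM_\infty$ we use the domain $\cF_M\cup(\cF_\partial\times(0,\infty))$, and on the cylinder we use $\cF_\partial\times\R$. Both satisfy \eqref{eq:finite}, since collapsing the cylindrical direction is equivariant, does not increase distances, and makes them precompact.

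From now on, $\cA_K$, $\cJ_K$ and $\cQ_K$ refer to $\wM_\infty$. The operator norm closures of the first two are denoted by $\bA$ and $\bJ$. Thus $\bJ=\cK(H_0)\otimes C_r^*(\Gamma)$, and the inclusion $\cJ_K\subset\bJ$ induces the natural map $K_*(l^1_K(\Gamma))\to K_*(C_r^*(\Gamma))$.
\end{geoset}

\begin{lemma}\label{lem:end}
Let $f\in C_0(\R)$. Then $f(\wD)\in\bA$, and
\[
\|f(\wD)_\gamma\|_{\mathrm{ess}}\leqslant\|f(\wD_c)_\gamma\|\quad(\gamma\in\Gamma),\qquad
\dist(f(\wD),\bJ)\leqslant\|f(\wD_c)\|.
\]
\end{lemma}

\begin{proof}
Each assertion is preserved under uniform limits of $f$, so we may assume that $\hat f\in C_c^\infty(-r,r)$ for some $r$. Then $f(\wD)$ has finitely many nonzero coefficients, by (D1) and line \eqref{eq:SM}, and so lies in $\cA_K$. Let $\chi$ be the characteristic function of $\partial\wM\times(r,\infty)$. A wave starting in this set stays in $\partial\wM\times(0,\infty)$ up to time $r$, and $\wD=\wD_c$ there. Hence
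\[
f(\wD)=f(\wD)(1-\chi)+f(\wD_c)\chi .
\]
The first summand lies in $\cJ_K$ by (D2), since $(1-\chi)\psi$ has compact support. The second has norm at most $\|f(\wD_c)\|$, and its coefficients are $f(\wD_c)_\gamma\,\chi$.
\end{proof}

On the cylinder, with coordinate $y\in\R$, we have
\begin{equation}\label{eq:cyl}
\wD_c^2=\wD_\partial^2\otimes1+1\otimes\Big(-\frac{d^2}{dy^2}\Big),
\end{equation}
acting on one or two copies of the spinors of $\partial\wM$ according to the parity of $n$. Under either hypothesis of Theorem \ref{thm:boundary}, the number $\sigma=\sigma(\partial\wM)$ is positive, and $\wD_c^2\geqslant\sigma^2$. Lemma \ref{lem:end} therefore gives
\begin{equation}\label{eq:Roe}
\dist(f(\wD),\bJ)\leqslant\sup_{|x|\geqslant\sigma}|f(x)|,\qquad f\in C_0(\R).
\end{equation}
Let $F$ be a normalizing function equal to $1$ on $[\sigma,\infty)$. Then $F(\wD)\in\bA$, since $F-G_1\in C_0(\R)$. By line \eqref{eq:Roe}, its image $\bar s$ in $\bA/\bJ$ is a symmetry and is independent of $F$.

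\begin{definition}[cf.\ \cite{Roe,Bunke,XY}]\label{def:Cstar}
The higher index of $M$ is
\[
\Ind^\Gamma(D)=\ind(\bar s)\in K_n(\bJ)=K_n(C_r^*(\Gamma)).
\]
\end{definition}

\begin{remark}
This is the class of \cite[Definitions 3.5 and 3.7]{WXY}. There one forms the idempotent or exponential associated with $\varphi(t\wD)$, where $\varphi$ is a normalizing function with $\hat\varphi$ compactly supported and $t$ is large. The exponential is approximated by a polynomial, and the nonconstant part is cut off far out on the cylinder. For large $t$, the function $\varphi(t\,\cdot)$ is uniformly close to some $F$ as above. For this $F$ the nonconstant part has entries in $\bJ$, and a distant cut-off changes such entries arbitrarily little. The two representatives are thus as close in norm as we wish, with uniformly bounded norms, and define the same class.
\end{remark}

\section{Lifting the index to the $l^1$-algebra}\label{sec:lift}

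In this section, we repeat the proof of the vanishing theorem in the quotient algebra $\cQ_K$. The notation is that of Geometric Setup \ref{setup}.

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By line \eqref{eq:cyl}, each coefficient of $e^{-u\wD_c^2}$ is the corresponding coefficient of $e^{-u\wD_\partial^2}$ tensored with a contraction. Let $g_t\in\cQ_K$ be the image of $G_t(\wD)$, which lies in $\cA_K$ by Lemma \ref{lem:gauss}. Apply Lemma \ref{lem:end} to $f=1-G_t^2$, and then Lemma \ref{lem:average} on the cylinder. This gives
\[
\|1-g_t^2\|_{\cQ_K}\leqslant\|1-G_t(\wD_c)^2\|_{1,K}\leqslant\sup_{t\leqslant u\leqslant2t}\|e^{-u\wD_\partial^2}\|_{1,K}.
\]
The right side tends to zero as $t\to\infty$, by Proposition \ref{prop:heat} for $Y=\partial\wM$. For large $t$ we may therefore define
\begin{equation}\label{eq:lift}
\Ind^\Gamma_{1,K}(D)=\ind(\sgn(g_t))\in K_n(\cJ_K)=K_n(l^1_K(\Gamma)).
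\end{equation}
This class is independent of $t$, because $g_t$ is continuous in $t$.

We now compute its image in $K_n(\bJ)$. Let $h_m(x)$ be the $m$-th partial sum of the series \eqref{eq:sgn} for $g=G_t(x)$. Under $\cQ_K\to\bA/\bJ$, the element $\sgn(g_t)$ goes to the limit of the images of $h_m(\wD)$. Let $F$ be the function defining $\bar s$. Then $h_m-F\in C_0(\R)$. Moreover $h_m-F\to0$ uniformly on $\{|x|\geqslant\sigma\}$, since $0\leqslant1-G_t^2\leqslant1-G_t(\sigma)^2<1$ on this set. By line \eqref{eq:Roe}, the limit is $\bar s$. Naturality of the boundary map shows that $\Ind^\Gamma_{1,K}(D)$ maps to $\ind(\bar s)=\Ind^\Gamma(D)$.

Finally, the class \eqref{eq:lift} is natural. Other choices of $\cF_M$ and $\cF_\partial$ give the same algebras $\cA_K$ and $\cJ_K$ with equivalent norms, because each fundamental domain is covered by finitely many translates of the other. They therefore give the same symmetry $\sgn(g_t)$ for large $t$. The construction commutes with the inclusions $l^1_K(\Gamma)\subset l^1_{K'}(\Gamma)$ for $0\leqslant K'\leqslant K$. When $\partial M$ is empty we have $g_t^2=1$, and it reduces to Definition \ref{def:closed}.
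\end{proof}

\begin{thebibliography}{99}

\bibitem{Blackadar} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., MSRI Publications 5, Cambridge University Press, 1998.

\bibitem{Bunke} U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem{CG} N.~Charalambous and N.~Gro\ss e, \emph{On the $L^p$ spectrum of the Dirac operator}, arXiv:2110.07295.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{Guneysu} B.~G\"uneysu, \emph{Covariant Schr\"odinger semigroups on Riemannian manifolds}, Birkh\"auser, 2017.

\bibitem{HSU} H.~Hess, R.~Schrader and D.~A.~Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. \textbf{44} (1977), 893--904.

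\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.

\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MWXYZ1} Q.~Ma, J.~Wang, Z.~Xie, G.~Yu and B.~Zhu, \emph{Gromov's simplicial volume vanishing conjecture for positive scalar curvature}, arXiv:2606.29135.

\bibitem{MWXYZ2} Q.~Ma, J.~Wang, Z.~Xie, G.~Yu and B.~Zhu, \emph{Positive scalar curvature and higher $\widehat A$-genera}, arXiv:2612.11678.

\bibitem{Roe} J.~Roe, \emph{Positive curvature, partial vanishing theorems and coarse indices}, Proc. Edinb. Math. Soc. \textbf{59} (2016), 223--233.

\bibitem{Rosenberg} J.~Rosenberg, \emph{$C^*$-algebras, positive scalar curvature, and the Novikov conjecture}, Publ. Math. IH\'ES \textbf{58} (1983), 197--212.

\bibitem{WXY} J.~Wang, Z.~Xie and G.~Yu, \emph{$l^1$-higher index, $l^1$-higher rho invariant and cyclic cohomology}, arXiv:2206.09913.

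\bibitem{XY} Z.~Xie and G.~Yu, \emph{Positive scalar curvature, higher rho invariants and localization algebras}, Adv. Math. \textbf{262} (2014), 823--866.

\end{thebibliography}

\end{document}
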